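\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\eps{\varepsilon}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cP{\mathcal{P}}
\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}
\def\bu{\mathbf{u}}
\def\bv{\mathbf{v}}
\def\bh{\mathbf{h}}
\def\be{\mathbf{e}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{A short proof that exponential mixing implies Bernoulli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dolgopyat, Kanigowski and Rodriguez Hertz proved that an exponentially mixing smooth invariant measure of a $C^{1+\alpha}$ diffeomorphism is Bernoulli. We derive their theorem from a shadowing lemma for orbits with two small jumps. The proof uses the theorems of Oseledets and Ornstein, but no invariant manifolds or foliations.
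\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Throughout, $M$ is a compact Riemannian manifold without boundary, $D=\dim M$, and $f$ is a $C^{1+\alpha}$ diffeomorphism of $M$, with $0<\alpha\le 1$. We fix an $f$-invariant probability measure $\mu$ which is absolutely continuous with respect to volume. This includes all smooth measures; no regularity of the density will be needed. The system $(f,\mu)$ is \emph{exponentially mixing} if, for some $\ell\in\N$ and $C,\eta>0$,
\begin{equation}\label{eq:EM}
\left|\int \phi\cdot(\psi\circ f^m)\,d\mu-\int\phi\,d\mu\int\psi\,d\mu\right|\le Ce^{-\eta m}\|\phi\|_{C^\ell}\|\psi\|_{C^\ell}
\end{equation}
for all $m\ge 0$ and $\phi,\psi\in C^\ell(M)$. It is \emph{Bernoulli} if it is measurably isomorphic to the two-sided shift on finitely many symbols with a product measure. We give a new proof of the main theorem of \cite{DKRH}.

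\begin{theorem}\label{thm:main}
Every exponentially mixing system $(f,\mu)$ as above is Bernoulli.
\end{theorem}

We obtain it from a statement about independence in total variation. For a finite partition $\cP$ put $\cP_i^j=\bigvee_{k=i}^jf^{-k}\cP$. The \emph{tame} partitions below are those cut out by finitely many small balls with typical radii (Definition \ref{def:tame}).

\begin{theorem}\label{thm:gap}
Let $(f,\mu)$ be exponentially mixing and let $\cP$ be a tame partition. Then for every integer $K\ge2$,
\[
\lim_{m\to\infty}\ \sup_{N\ge1}\ \sum_{A\in\cP_{-N}^{-1}}\ \sum_{B\in\cP_m^{Km}}\big|\mu(A\cap B)-\mu(A)\mu(B)\big|=0 .
\]
\end{theorem}

Thus a long block of the future is almost independent of the whole past, once a small initial fraction of the block is discarded.

\subsection{Broader context}
Ornstein and Weiss \cite{OW} introduced the method of proving the Bernoulli property by matching pieces of unstable leaves along stable leaves. Pesin \cite{Pes} extended it to smooth measures with no zero exponents. When zero exponents are present, even the $K$-property does not imply the Bernoulli property \cite{KatokK}. Positive results in this case include Katznelson's theorem on ergodic toral automorphisms \cite{Katz} and Kanigowski's theorem on homogeneous systems \cite{Kan}. The idea behind Theorem \ref{thm:gap}, of seeking independence across a gap much shorter than the block, goes back to \cite{Katz}.

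The proof of Theorem \ref{thm:main} in \cite{DKRH} first produces a positive exponent. It then builds fake center-stable foliations in Lyapunov charts and shows that they are absolutely continuous at exponentially small scales. From this it obtains equidistribution of unstable leaves, the $K$-property, and finally a matching of leaves. Maldonado \cite{Mal} extended the theorem to SRB measures by a related construction, which Dong and Qiao \cite{DQ} adapted to skew products. Our argument needs none of these steps. It does use absolute continuity of $\mu$, so it does not recover the results of \cite{Mal} for singular measures.

We owe to \cite{DKRH} the guiding observation: exponential mixing is effective at exponentially small scales, and at those scales subexponential growth in the center is harmless. Proposition \ref{prop:shadow} below takes the place of their Jacobian estimate for fake holonomies. Exponentially small Bowen balls are used for a similar purpose by Ben Ovadia and Rodriguez Hertz \cite{BRH1,BRH2}. Our tools are classical. Shadowing by inverting a linear difference operator can be found in \cite{Pal}, and shadowing in the nonuniform setting in \cite{KatokL}. Exponential weights on sequence spaces appear in the construction of pseudo-stable manifolds \cite{Irw}. The contribution here is to apply these tools to a random pseudo-orbit and to compute the Jacobian of the shadowing map.

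\subsection{Outline of the proof}
Follow the orbit of a $\mu$-random point from time $-N$ to time $n=Km$. Disturb it twice, by independent random jumps $v$ at time $0$ and $w$ at time $m$, both of size $r=e^{-\gamma m}$. The proof consists of two facts.

\emph{The jumps make the past and the future independent.} The itinerary before time $0$ is determined by the point $a$ reached just before the first jump. The itinerary from time $m$ on is determined by $b=f^m(a+v)+w$. Up to a small error, the density of $(a,b)$ is the correlation at time $m$ of two bump functions of width $r$. If $\gamma$ is small, \eqref{eq:EM} shows that $a$ and $b$ are almost independent. This is the only use of the rate of mixing.

\emph{The jumps hardly change the law of the itinerary.} For fixed $v$ and $w$, most true orbits are shadowed by disturbed orbits with the same itinerary. We find these by the contraction principle, allowing an error $r^{1/2}e^{\chi j}$ at time $j$, where $\chi>0$ is small. Relative to this weight the zero exponents become negative, so the problem is hyperbolic. The allowed errors have an exponentially small sum over all $j\le n$. Hence the shadowing map has Jacobian close to $1$, however large $N$ is.

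Together these facts give Theorem \ref{thm:gap}.

\subsection{The choice of parameters}
The exponent $\gamma$ depends only on $\eta,\ell$ and $D$; see \eqref{eq:gamma}. Given $\cP$ and $K$, we choose $\chi$ and $\delta$ in \eqref{eq:chi}. Given also $\eps>0$, Lemma \ref{lem:good} provides a set $\Lambda$ and a constant $L$. The integer $m$ is chosen last. Constants denoted by $C$, and the meaning of ``$m$ is large'', may depend on all the earlier choices. They never depend on $N$, on the jumps, or on the orbit.

\subsection{Layout of the paper}
Section \ref{sec:pre} contains the background. The two facts above are proved in Sections \ref{sec:mix} and \ref{sec:shadow}, and are combined in Section \ref{sec:vwb}. Appendix \ref{app:det} contains an elementary estimate of determinants.

\section{Preliminaries}\label{sec:pre}
Since $C^\ell(M)$ is dense in $L^2(\mu)$, condition \eqref{eq:EM} implies ergodicity. We assume from now on that $\mu$ is ergodic.

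\subsection{Bernoulli property}
Let $\nu,\nu'$ be probability distributions on words of the same length. Their distance $\bar d(\nu,\nu')$ is the minimum, over all couplings, of the expected proportion of places where the two words differ.

Given a finite partition $\cP$, let $\nu^n$ be the distribution under $\mu$ of the word $(\cP(f^jx))_{j=0}^n$, where $\cP(x)$ is the atom containing $x$. Let $\nu^n_A$ be its distribution under $\mu(\,\cdot\,|A)$.

\begin{definition}\label{def:vwb}
The partition $\cP$ is \emph{very weak Bernoulli} (VWB) if for every $\eps>0$ there is $n$ such that
\[
\sum_{A\in\cP_{-N}^{-1}}\mu(A)\,\bar d(\nu^n_A,\nu^n)<\eps\qquad\text{for all }N\ge1 .
\]
\end{definition}

\begin{theorem}[Ornstein \cite{Orn}]\label{thm:orn}
An ergodic automorphism of finite entropy of a Lebesgue space is Bernoulli if it has an increasing sequence of finite VWB partitions which together generate the $\sigma$-algebra.
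\end{theorem}

See also \cite[Chapter IV]{Sh} for this form of the VWB condition, and \cite[Theorems A and B]{OW}. The entropy of $f$ is finite because $f$ is a Lipschitz map of a compact manifold.

\subsection{Partitions and coordinates}
Call an open ball $O(o,t_0)\subset M$ \emph{tame} if $t_0$ is less than the injectivity radius of $M$ and the function $t\mapsto\mu(O(o,t))$ is differentiable at $t_0$. This function is monotone, so for each center almost every small radius gives a tame ball.

\begin{definition}\label{def:tame}
Take a finite cover of $M$ by tame balls, and let $S$ be the union of their boundaries. Put two points of $M\setminus S$ in the same atom if they belong to exactly the same balls of the cover. The resulting partition is called \emph{tame}.
\end{definition}

The atoms are open and $S$ has zero volume. Adding balls to the cover refines the partition. So there is an increasing sequence of tame partitions whose diameters tend to zero, and such a sequence generates the Borel $\sigma$-algebra modulo null sets.

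Fix a tame partition $\cP$ and put $\Delta(x)=\dist(x,S\cup f^{-1}S)$. By the choice of the radii, the $t$-neighborhood of $S$ has measure at most $Ct$. As $f$ is Lipschitz and preserves $\mu$, it follows that
\begin{equation}\label{eq:bdry}
\mu\{\Delta<t\}\le Ct\qquad (t>0).
\end{equation}

On each atom use the normal coordinates of a ball of the cover containing it. Translate these charts so that the images of the atoms have disjoint closures. In this way \emph{we identify $M\setminus S$ with a bounded open set $U\subset\R^D$}. Then $d\mu=\rho\,dx$, where $\rho\in L^1(\R^D)$ vanishes outside $U$. Sums of points, norms and derivatives will refer to these coordinates.

There are finitely many charts, and each extends smoothly to a neighborhood of the closure of its atom. Hence $\|Df^{\pm1}\|\le C$, and there is $c>0$ with the following property. If $\Delta(x)>0$, then the Euclidean ball of radius $c\Delta(x)$ about $x$ lies in one atom, $f$ maps this ball into one atom, and
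\begin{equation}\label{eq:holder}
\|Df(y)-Df(x)\|\le C|y-x|^\alpha\qquad\text{for }|y-x|<c\Delta(x).
\end{equation}

\subsection{Lyapunov exponents}
The theorem of Oseledets \cite{Os} gives, almost everywhere, a measurable $Df$-invariant splitting $\R^D=E^u(x)\oplus E^{cs}(x)$ into spaces of constant dimensions, and a number $\lambda>0$, such that the associated projections satisfy
\begin{equation}\label{eq:osel}
\begin{aligned}
\limsup_{k\to+\infty}\tfrac1k\log\|Df^k(x)\Pi^{cs}(x)\|&\le0,\\
\limsup_{k\to+\infty}\tfrac1k\log\|Df^{-k}(x)\Pi^{u}(x)\|&\le-\lambda .
\end{aligned}
\end{equation}
Here $E^u$ corresponds to the positive exponents and $\lambda$ is the smallest of them. We allow $E^u=\{0\}$, in which case we take $\lambda=1$.

Let $D_u=\dim E^u$, and consider pairs of linear maps
\[
p:\R^D\to\R^{D_u},\qquad q:\R^D\to\R^{D-D_u}.
\]
For each $x$ at which the splitting is defined, the restrictions $p|_{E^u(x)}$ and $q|_{E^{cs}(x)}$ are invertible for Lebesgue almost every pair. By Fubini's theorem, there is one pair for which this holds at $\mu$-almost every $x$. Fix such a pair, scaled so that $\|p\|,\|q\|\le1$.

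\begin{lemma}\label{lem:good}
Let $0<\chi<\lambda/2$ and $\delta,\eps>0$. There are $L\ge1$ and a Borel set $\Lambda$ with $\mu(\Lambda)>1-\eps$ such that, for all $x\in\Lambda$, $j\in\Z$ and $k\ge0$:
\begin{enumerate}
\item[(a)] $\|Df^k(f^jx)\Pi^{cs}(f^jx)\|\le Le^{\delta|j|}e^{\chi k/2}$ and
\newline $\|Df^{-k}(f^jx)\Pi^{u}(f^jx)\|\le Le^{\delta|j|}e^{-3\chi k/2}$;
\item[(b)] $\Delta(f^jx)\ge L^{-1}e^{-\delta|j|}$;
\item[(c)] $|\xi|\le L|p\xi|$ for $\xi\in E^u(x)$, and $|\xi|\le L|q\xi|$ for $\xi\in E^{cs}(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to show that almost every $x$ satisfies (a)--(c) with some finite $L=L(x)$. For (c) this is the choice of $p$ and $q$. For (b) it follows from \eqref{eq:bdry} and the Borel--Cantelli lemma. For (a), the function
\[
R(x)=\sup_{k\ge0}\max\Big\{e^{-\chi k/2}\|Df^k(x)\Pi^{cs}(x)\|,\ e^{3\chi k/2}\|Df^{-k}(x)\Pi^u(x)\|\Big\}\ge1
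\]
is finite almost everywhere by \eqref{eq:osel}. For either projection $\Pi$ and all $k\in\Z$,
\[
Df^k(fx)\Pi(fx)=Df(f^kx)\,\big[Df^k(x)\Pi(x)\big]\,Df(x)^{-1}.
\]
Therefore $\log R\circ f-\log R$ is bounded. By Birkhoff's theorem, $\frac1{|j|}\log R(f^jx)$ converges almost everywhere as $j\to+\infty$ and as $j\to-\infty$. It tends to $0$ in measure, so both limits are $0$. Thus $\sup_je^{-\delta|j|}R(f^jx)<\infty$ almost everywhere.
\end{proof}

\section{Exponential mixing implies independence across two jumps}\label{sec:mix}
Fix a smooth, even probability density $\varphi$ supported in the unit ball of $\R^D$. Let $\varphi_r(x)=r^{-D}\varphi(x/r)$. In this section
\begin{equation}\label{eq:gamma}
\gamma=\frac{\eta}{4(D+\ell)},\qquad r=e^{-\gamma m}.
\end{equation}

\begin{proposition}\label{prop:mix}
Assume \eqref{eq:EM}. Let $a,v,w$ be independent, where $a$ has law $\mu$ and $v,w$ have density $\varphi_r$. Put $b=f^m(a+v)+w$ whenever $a+v$ and $f^m(a+v)$ lie in $U$. Then
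\[
\mathbb P\big(b\text{ is defined and }(a,b)\in F\big)=(\mu\times\mu)(F)+o(1)\qquad(m\to\infty),
\]
uniformly over Borel sets $F\subset U\times U$.
\end{proposition}

\begin{proof}
Let $z=a+v$. The density of $(z,v)$ is $\rho(z-v)\varphi_r(v)$. Its $L^1$ distance from $\rho(z)\varphi_r(v)$ is at most $\sup_{|v|\le r}\|\rho(\cdot-v)-\rho\|_{L^1}=o(1)$. We may therefore assume instead that $z,v,w$ are independent and that $z$ has law $\mu$. Then $(a,b)=(z-v,f^mz+w)$ has density
\[
P(a,b)=\int\varphi_r(z-a)\,\varphi_r(f^mz-b)\,d\mu(z).
\]
Let $U_r$ be the set of points whose closed Euclidean $r$-ball lies in $U$. For $a\in U_r$, the function $\varphi_r(\cdot-a)$, extended by zero, is a smooth function on $M$. Its $C^\ell$ norm is at most $Cr^{-D-\ell}$, and its $\mu$-integral is $\rho_r(a)$, where $\rho_r=\varphi_r*\rho$. By \eqref{eq:EM},
\[
|P(a,b)-\rho_r(a)\rho_r(b)|\le Ce^{-\eta m}r^{-2(D+\ell)}=Ce^{-\eta m/2}\qquad(a,b\in U_r).
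\]
Since $U$ is bounded and $\rho_r\to\rho$ in $L^1$, we get $\int_{U_r\times U_r}|P-\rho\otimes\rho|\to0$. Both $P$ and $\rho\otimes\rho$ are probability densities, and $\mu(U_r)\to1$. Hence both have mass $o(1)$ outside $U_r\times U_r$, and $\|P-\rho\otimes\rho\|_{L^1}\to0$.
\end{proof}

\section{Shadowing of pseudo-orbits}\label{sec:shadow}
This section does not use \eqref{eq:EM}; ergodicity and absolute continuity of $\mu$ suffice.

\subsection{The Main Proposition}
Fix any $\gamma>0$ and any integer $K\ge2$. For integers $m,N\ge1$ put $n=Km$ and $r=e^{-\gamma m}$. Given $v,w\in\R^D$, define $\bv=(v_j)_{-N<j\le n}$ by $v_0=v$, $v_m=w$, and $v_j=0$ otherwise. The \emph{$(v,w)$-orbit} of $y\in U$ is the sequence
\[
y_{-N}=y,\qquad y_j=f(y_{j-1})+v_j\quad(-N<j\le n).
\]
It is defined if all the points $y_j$ and $f(y_{j-1})$ lie in $U$. Its \emph{name} is the word $(\cP(y_j))_{j=-N}^n$, which we denote by $W_{v,w}(y)$. The name of the true orbit is $W(y)=W_{0,0}(y)$.

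\begin{proposition}[Main Proposition]\label{prop:main}
For every $\eps\in(0,1)$ there is $m_0$ such that, for all $m\ge m_0$, $N\ge1$, $|v|,|w|\le r$, and every set $\cE$ of words,
\[
\mu\{x:W(x)\in\cE\}\le\mu\{y:W_{v,w}(y)\text{ is defined and lies in }\cE\}+7\eps .
\]
\end{proposition}

We first deduce this from the following shadowing statement.

\begin{proposition}\label{prop:shadow}
For every $\eps\in(0,1)$ there is $m_0$ such that, for all $m\ge m_0$, $N\ge1$ and $|v|,|w|\le r$, there are a Borel set $G\subset U$ with $\mu(G)>1-3\eps$ and a map $\theta:G\to U$ with these properties:
\begin{enumerate}
\item[(i)] $W_{v,w}(\theta x)=W(x)$ and $|\theta x-x|\le r^{1/2}$ for all $x\in G$;
\item[(ii)] $\theta$ is injective;
\item[(iii)] near each point of $G$, the map $\theta$ is the restriction to $G$ of a $C^1$ diffeomorphism with Jacobian greater than $1-\eps$.
\end{enumerate}
\end{proposition}

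\begin{proof}[Proof of Proposition \ref{prop:main}]
Choose a continuous, compactly supported $\tilde\rho\ge0$ with $\|\rho-\tilde\rho\|_{L^1}<\eps$. By (i) and uniform continuity, $\int_G|\tilde\rho\circ\theta-\tilde\rho|\,dx<\eps$ for large $m$. Let $E=\{x\in G:W(x)\in\cE\}$. Split $E$ into countably many Borel pieces, on each of which $\theta$ is the restriction of a diffeomorphism as in (iii). Their images are disjoint by (ii). Changing variables on each piece gives
\[
\mu(\theta E)\ge\int_{\theta E}\tilde\rho\,dx-\eps\ge(1-\eps)\int_E\tilde\rho\circ\theta\,dx-\eps\ge\mu(E)-4\eps .
\]
By (i), $W_{v,w}(y)\in\cE$ for every $y\in\theta E$. Since $\mu(G)>1-3\eps$, the result follows.
\end{proof}

The rest of the section proves Proposition \ref{prop:shadow}.

\subsection{The space of sequences}
Put
\begin{equation}\label{eq:chi}
\chi=\min\Big\{\frac\lambda4,\frac{\gamma}{8K}\Big\},\qquad\delta=\frac{\alpha\chi}2,\qquad\sigma_j=r^{1/2}e^{\chi j}.
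\end{equation}
Then $e^{2\chi n}\le r^{-1/4}$. In particular $\sigma_j\le1$ for $j\le n$. Summing geometric series over $j\le0$ and over $0<j\le n$, we get
\begin{equation}\label{eq:sum}
\sum_{j=-\infty}^ne^{\delta|j|}\sigma_j^\alpha\le Cr^{\alpha/2}e^{2\alpha\chi n}\le Cr^{\alpha/4}.
\end{equation}
Take $\Lambda$ and $L$ from Lemma \ref{lem:good}, and let
\[
G=\Lambda\cap f^{-N}\Lambda\cap f^{-N-n}\Lambda .
\]
For $x\in G$ write $\bx=(x_j)_{j=-N}^n$, where $x_j=f^{N+j}x$. Thus $x_{-N},x_0,x_n\in\Lambda$.

On sequences $\bu=(u_j)_{j=-N}^n$ of vectors in $\R^D$ we use the norm
\[
\|\bu\|=\max_j|u_j|/\sigma_j .
\]
On the open set of sequences $\by$ with all $y_j\in U\cap f^{-1}U$, define
\[
\Phi(\by)=\Big(q\,y_{-N},\ \big(y_j-f(y_{j-1})\big)_{-N<j\le n},\ p\,y_n\Big).
\]
This is a $C^1$ map between spaces of the same dimension $D(N+n+1)$. It does not depend on $x$. With $\be=(0,\bv,0)$, we shall solve
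\begin{equation}\label{eq:shadow}
\Phi(\by)=\Phi(\bx)+\be
\end{equation}
in the box $\cB(x)=\{\by:\|\by-\bx\|\le2\}$. The middle component of $\Phi(\bx)$ is zero, so any solution is the $(v,w)$-orbit of $y_{-N}$.

By \eqref{eq:sum}, $e^{\delta|j|}\sigma_j\le Cr^{\alpha/4}$ for all $j\le n$. Lemma \ref{lem:good}(b) at $x_0$ then gives $2\sigma_j<c\Delta(x_j)$ for all $-N\le j\le n$, once $m$ is large. Consequently $\Phi$ is defined on $\cB(x)$, every $\by\in\cB(x)$ satisfies $\cP(y_j)=\cP(x_j)$ for all $j$, and \eqref{eq:holder} applies to each pair $x_j,y_j$.

\subsection{The linear problem}
\begin{lemma}\label{lem:lin}
If $m$ is large and $x\in G$, then $\cA=D\Phi(\bx)$ is invertible, and
\[
\|\cA^{-1}(0,\bh,0)\|\le C\sum_{-N<j\le n}e^{\delta|j|}\frac{|h_j|}{\sigma_j}\qquad\text{for all }\bh=(h_j)_{-N<j\le n}.
\]
\end{lemma}

\begin{proof}
Suppose that $\cA\bu=(0,\bh,0)$, that is,
\[
q\,u_{-N}=0,\qquad u_j=Df(x_{j-1})u_{j-1}+h_j,\qquad p\,u_n=0 .
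\]
Write $s_j=\Pi^{cs}(x_j)u_j$ and $t_j=\Pi^u(x_j)u_j$. Solving forward for $s$ and backward for $t$ gives
\begin{align*}
s_i&=Df^{i+N}(x_{-N})s_{-N}+\sum_{-N<j\le i}Df^{i-j}(x_j)\Pi^{cs}(x_j)h_j,\\
t_i&=Df^{i-n}(x_n)t_n-\sum_{i<j\le n}Df^{i-j}(x_j)\Pi^u(x_j)h_j .
\end{align*}
Put $\hat s_i=|s_i|/\sigma_i$, $\hat t_i=|t_i|/\sigma_i$ and $H=L\sum_je^{\delta|j|}|h_j|/\sigma_j$. Apply Lemma \ref{lem:good}(a) at $x_{-N}$ and $x_n$ to the first terms, and at $x_0$ to the sums. Since $\sigma_i=e^{\chi(i-j)}\sigma_j$, we obtain
\[
\hat s_i\le Le^{-\chi(i+N)/2}\,\hat s_{-N}+H,\qquad\hat t_i\le Le^{-\chi(n-i)/2}\,\hat t_n+H .
\]
The boundary conditions say that $qs_{-N}=-qt_{-N}$ and $pt_n=-ps_n$. By Lemma \ref{lem:good}(c), $\hat s_{-N}\le L\hat t_{-N}$ and $\hat t_n\le L\hat s_n$. Hence $Z=\max\{\hat s_n,\hat t_{-N}\}$ satisfies
\[
Z\le L^2e^{-\chi(n+N)/2}Z+H .
\]
For large $m$ the coefficient of $Z$ on the right is at most $1/2$, so $Z\le2H$. It follows that $\hat s_i,\hat t_i\le(2L^2+1)H$ for every $i$, which is the required bound on $\|\bu\|$. Taking $\bh=0$ shows that $\cA$ is injective, hence invertible.
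\end{proof}

\subsection{Construction of the shadowing map}
\begin{proof}[Proof of Proposition \ref{prop:shadow}]
Let $x\in G$, $\cA=D\Phi(\bx)$ and $\by\in\cB(x)$. The only entries of $D\Phi$ that depend on the point are the blocks $Df$. Therefore
\[
\cA^{-1}D\Phi(\by)=I+\sum_{-N<j\le n}T_j(\by),
\]
where $T_j(\by)\bu=\cA^{-1}(0,\bh,0)$, and $\bh$ vanishes except for its entry
\[
h_j=\big(Df(x_{j-1})-Df(y_{j-1})\big)u_{j-1}.
\]
By \eqref{eq:holder}, $|h_j|\le C\sigma_j^{1+\alpha}\|\bu\|$. So Lemma \ref{lem:lin} gives $\|T_j(\by)\|\le Ce^{\delta|j|}\sigma_j^\alpha$. Using \eqref{eq:sum}, we conclude that
\begin{equation}\label{eq:T}
\operatorname{rank}T_j(\by)\le D,\qquad\sum_j\|T_j(\by)\|\le\tau:=Cr^{\alpha/4}.
\end{equation}
Since $\delta\le\chi$, Lemma \ref{lem:lin} also gives $\|\cA^{-1}\be\|\le Cr^{1/2}$. Take $m$ so large that
\[
\tau\le1/2,\qquad\|\cA^{-1}\be\|\le1/2,\qquad(1-\tau)^D>1-\eps .
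\]

\smallskip
\emph{Proof of} (i). By \eqref{eq:T}, the map
\[
\by\mapsto\by-\cA^{-1}\big(\Phi(\by)-\Phi(\bx)-\be\big)
\]
is $\frac12$-Lipschitz on the convex set $\cB(x)$. In particular, \emph{$\Phi$ is injective on $\cB(x)$}. The displayed map moves $\bx$ by at most $1/2$, so it sends the ball $\{\|\by-\bx\|\le1\}$ into itself. Its fixed point $\by$ in this ball is the unique solution of \eqref{eq:shadow} in $\cB(x)$. Define $\theta x=y_{-N}$. Then $\by$ is the $(v,w)$-orbit of $\theta x$, its name is $W(x)$, and $|\theta x-x|\le\sigma_{-N}\le r^{1/2}$.

\smallskip
\emph{Proof of} (ii). Suppose that $\theta x=\theta x'$. A $(v,w)$-orbit is determined by its first point, so $x$ and $x'$ give the same sequence $\by$. Then $\|\bx'-\bx\|\le2$, and $\Phi(\bx')=\Phi(\by)-\be=\Phi(\bx)$. Injectivity of $\Phi$ on $\cB(x)$ gives $x'=x$.

\smallskip
\emph{Proof of} (iii). Both $D\Phi(\bx)$ and $D\Phi(\by)$ are invertible. By the inverse function theorem, there is a $C^1$ diffeomorphism $\Psi$ from a neighborhood of $\bx$ onto a neighborhood of $\by$ such that $\Phi\circ\Psi=\Phi+\be$. By \eqref{eq:T} and Lemma \ref{lem:det},
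\[
\det D\Psi(\bx)=\frac{\det D\Phi(\bx)}{\det D\Phi(\by)}=\det\Big(I+\sum_jT_j(\by)\Big)^{-1}\ge(1-\tau)^D>1-\eps .
\]
If $x'\in G$ is close enough to $x$, then $\|\Psi(\bx')-\bx'\|<2$ by continuity. By uniqueness in $\cB(x')$, the first point of $\Psi(\bx')$ is $\theta x'$.

Now describe a sequence $(z_j)$ by its first point $z=z_{-N}$ and its jumps $h_j=z_j-f(z_{j-1})$. This change of coordinates has Jacobian $1$, because its derivative is block triangular with identity blocks on the diagonal. The relation $\Phi\circ\Psi=\Phi+\be$ shows that, in the new coordinates,
\[
\Psi(z,\bh)=\big(g(z,\bh),\ \bh+\bv\big)
\]
for some $C^1$ map $g$. True orbits are the sequences with $\bh=0$. Hence $\theta=g(\cdot,0)$ on the points of $G$ near $x$, and $\det D_zg(x,0)=\det D\Psi(\bx)>1-\eps$. On a small neighborhood of $x$, the map $g(\cdot,0)$ is the diffeomorphism required in (iii).
\end{proof}

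\section{VWB-property}\label{sec:vwb}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Fix $\eps\in(0,1)$, take $\gamma$ from \eqref{eq:gamma}, and let $m$ be large. Let $N\ge1$ be arbitrary and put $n=Km$. Define
\[
\cF=\big\{(A,B)\in\cP_{-N}^{-1}\times\cP_m^n:\ \mu(A\cap B)>\mu(A)\mu(B)\big\},\qquad F=\bigcup_{(A,B)\in\cF}A\times f^mB .
\]
Let $\cE$ be the set of words whose symbols at times $-N,\dots,-1$ and $m,\dots,n$ describe a pair in $\cF$. By invariance of $\mu$,
\[
\mu\{x:W(x)\in\cE\}=\sum_{\cF}\mu(A\cap B),\qquad(\mu\times\mu)(F)=\sum_\cF\mu(A)\mu(B).
\]

Choose $y,v,w$ independently, where $y$ has law $\mu$ and $v,w$ have density $\varphi_r$. Put $a=f^Ny$; it also has law $\mu$. If the $(v,w)$-orbit of $y$ is defined, then so is $b=f^m(a+v)+w$, and
\[
y_j=f^ja\quad(j<0),\qquad y_j=f^{j-m}b\quad(j\ge m).
\]
Thus $W_{v,w}(y)\in\cE$ implies $(a,b)\in F$. Average Proposition \ref{prop:main} over $v$ and $w$, and then apply Proposition \ref{prop:mix}. This gives
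\[
\sum_\cF\mu(A\cap B)\le\mathbb P\big(b\text{ is defined and }(a,b)\in F\big)+7\eps\le\sum_\cF\mu(A)\mu(B)+8\eps .
\]
The differences $\mu(A\cap B)-\mu(A)\mu(B)$, taken over all pairs, sum to zero. Hence their absolute values sum to at most $16\eps$. The lower bound required of $m$ did not depend on $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:orn}, it is enough to show that every tame partition $\cP$ is VWB. Given $\eps>0$, fix an integer $K\ge2$ with $1/K<\eps/2$. Choose $m$ so that the double sum in Theorem \ref{thm:gap} is less than $\eps$ for all $N$, and put $n=Km$.

Let $A\in\cP_{-N}^{-1}$ have positive measure. Couple the marginals of $\nu^n_A$ and $\nu^n$ on the times $m,\dots,n$ so that the two words differ with probability equal to the total variation distance. Extend this in any way to a coupling of $\nu^n_A$ and $\nu^n$. Only $m$ of the $n+1$ places are left uncontrolled, so
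\[
\bar d(\nu^n_A,\nu^n)\le\frac m{n+1}+\frac12\sum_{B\in\cP_m^n}\big|\mu(B|A)-\mu(B)\big| .
\]
Multiplying by $\mu(A)$ and summing over $A$, we bound the sum in Definition \ref{def:vwb} by $1/K+\eps/2<\eps$, for every $N$.
\end{proof}

\appendix
\section{Determinants}\label{app:det}
The following is a standard estimate for trace class perturbations of the identity. What matters for us is that it does not involve the dimension of the space.

\begin{lemma}\label{lem:det}
Let $T=\sum_jT_j$ be a finite sum of operators of rank at most $D$ on a finite-dimensional real normed space. If $\sum_j\|T_j\|\le\tau<1$, then
\[
(1-\tau)^D\le\det(I+T)\le(1-\tau)^{-D}.
\]
\end{lemma}

\begin{proof}
An operator of rank at most $D$ has at most $D$ nonzero eigenvalues, counted with multiplicity. Each is bounded in modulus by the norm of the operator. Hence, for $k\ge1$,
\[
|\tr T^k|\le\sum_j|\tr(T_jT^{k-1})|\le D\sum_j\|T_j\|\,\|T\|^{k-1}\le D\tau^k .
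\]
Since $\|T\|<1$, we have $\log\det(I+T)=\sum_{k\ge1}(-1)^{k-1}\tr(T^k)/k$. The absolute value of this sum is at most $D\sum_{k\ge1}\tau^k/k=-D\log(1-\tau)$.
\end{proof}

\end{document}
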